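\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ua}{{\underline{\bm{\alpha}}}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Prop}{\mathrm{Prop}}
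\newcommand{\Negl}{\mathrm{Neg}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Verlinde sums of arbitrary rational functions]{The decomposition formula for Verlinde sums of arbitrary rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Loizides--Meinrenken decomposition formula for Verlinde sums to all rational functions on a torus and to all centers of expansion. The formula comes from a canonical partial fraction decomposition, governed by the Newton polytope of the denominator. We also determine exactly when the terms can be taken to be quasi-polynomials, or exponential polynomials, convolved with partition functions.
\end{abstract}
\maketitle

\section{Introduction}
A simple instance of the sums considered in this article is
\begin{equation}\label{eq:pascal}
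V(\lambda,\ell)=\sum_{x^\ell=y^\ell=1}\frac{x^{\lambda_1}y^{\lambda_2}}{1-ux^{-1}-vy^{-1}},\qquad (\lambda,\ell)\in\Z^2\times\N,
\end{equation}
with $u,v\neq0$. It is a periodic Green function for Pascal's recurrence. More generally, every rational function $f=g/D$ on a torus $\T$ defines sums
\[
V_f(\lambda,\ell)=\sum_{t\in\T_\ell,\ D(t)\neq0}t^\lambda f(t)
\]
over a sequence of finite subgroups $\T_\ell$.

The \emph{Verlinde sums} $V_\ua$ are the case $f=\prod(1-ut^{-\alpha})^{-1}$, where the product is over a list $\ua$ of pairs consisting of a weight $\alpha$ and a root of unity $u$. They occur in the Verlinde formula and in the quantization of Hamiltonian loop group spaces. Szenes \cite{Sz} showed that they are quasi-polynomial in $(\lambda,\ell)$ as long as $\lambda/\ell$ stays in one chamber of a periodic arrangement $\cS$ of affine subspaces. Loizides and Meinrenken \cite[Section 4]{LM} proved the decomposition formula
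\begin{equation}\label{eq:LM}
V_\ua=\sum_{\Delta\in\cS}\Ver_{(\ua_\Delta;\gamma_\Delta)}\star P_{(\ua_\Delta^{\mathsf c},\tau_\Delta)}.
\end{equation}
Here $\gamma$ is a generic point, $\gamma_\Delta$ is its orthogonal projection to $\Delta$, and $\tau_\Delta=\gamma_\Delta-\gamma$. The first factor is the quasi-polynomial on $\{\lambda\in\ell\Delta\}$ which represents, near $\gamma_\Delta$, the Verlinde sum of the weights parallel to $\Delta$. The second is the partition function of the other weights, polarized by $\tau_\Delta$. Formulas of this kind go back to Paradan's norm-square localization \cite{Pa}. See \cite{DPV} for partition functions, \cite{BV} for Bernoulli series, and \cite{LS} for loop group spaces. The arguments of \cite{BV,DPV,LM} remove factors from the denominator, and depend on these factors being linear forms or binomials.

We prove a decomposition formula with no hypothesis on $f$ or on $\gamma$. The Newton polytope of $D$ takes the place of the list of weights. Write $D_\tau$ for the part of $D$ supported on the face where $\tau$ is maximal. Theorem \ref{th:main} states that
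\begin{equation}\label{eq:intro}
V_f=\sum_{\beta}\ \sum_{k\ge1}\Ver_{(D_\tau^{-k};\beta)}\star P^k_{(f,\tau)},\qquad \tau=\beta-\gamma,
\end{equation}
a locally finite sum. The points $\beta$ are projections of $\gamma$ to affine subspaces parallel to the faces, and $P^k_{(f,\tau)}$ records the coefficients of $g\,(D_\tau-D)^{k-1}$. The germs $\Ver$ are canonical continuations of Verlinde sums from a chamber, defined without any use of quasi-polynomiality. If some $D_\tau$ vanishes at a point of $\T_\ell$, the terms are regularized as in Section \ref{subsec:reg}. For the data of \cite{LM}, formula \eqref{eq:intro} agrees with \eqref{eq:LM} term by term.

One would like the germs to be quasi-polynomial in general. We show that this cannot be achieved by any choice of decomposition. A formula of the shape \eqref{eq:LM} with exponential-polynomial germs exists if and only if $D$ is a product of binomials $1-ut^{-\alpha}$, and a quasi-polynomial one exists if and only if moreover all $u$ are roots of unity (Corollary \ref{cor:range}). The obstruction is local. For instance, \eqref{eq:pascal} is not quasi-polynomial on any open cone. The proof is $p$-adic.

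Several of our tools have well-known models. The growth condition that we call properness was used for binomial denominators by Szenes and Vergne \cite{Sz,SV}, who in \cite{SV} also allow arbitrary complex $u$. It is closely related to the convergence of Mellin transforms \cite{NP}. The maximization in Section \ref{sec:pf} is modeled on Kempf's optimal one-parameter subgroups \cite{Ke}, and a similar device is used for zonotopes in \cite{SVdB}. The use of the Cartier operator on rational functions follows Dwork's theory, as in \cite{BeVl}.

\section{Verlinde sums}

\subsection{Lattices and Newton polytopes}
Let $\Lambda\subseteq\Xi$ be lattices of full rank in a real vector space $\liet$ of dimension $r$. Put $\T=\liet/\Lambda$ and $\T_\ell=\ell^{-1}\Xi/\Lambda$. The character $t^\nu$, for $\nu\in\Lambda^*$, is trivial on $\T_\ell$ exactly when $\nu\in\ell\Xi^*$. We identify $\liet^*$ with $\liet$ by an arbitrary inner product.

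For a field $\Bbbk\supseteq\C$, let $\Bbbk[\T]$ be the ring of Laurent polynomials $Q=\sum c_\nu t^\nu$ over $\Bbbk$, and $\Bbbk(\T)$ its field of fractions. A Laurent polynomial acts on functions on $\Lambda^*$ as the difference operator
\[
(\nabla_QU)(\lambda)=\sum_\nu c_\nu\,U(\lambda+\nu).
\]
For $Q\ne0$, let $N(Q)$ be the convex hull of its exponents, and $L(Q)$ the linear subspace parallel to their affine span. For $\tau\in\liet$, let $\deg_\tau Q$ be the maximum of $\pair{\cdot}{\tau}$ on $N(Q)$, and $Q_\tau$ the sum of the terms at which it is attained. The finitely many $Q_\tau$, including $Q_0=Q$, are the \emph{face polynomials} of $Q$.

For $\phi=g/D$ we put $\deg_\tau\phi=\deg_\tau g-\deg_\tau D$ and $\phi_\tau=g_\tau/D_\tau$, with $\deg_\tau0=-\infty$. We call $\phi$ \emph{$\tau$-homogeneous} if $\phi=\phi_\tau$ or $\phi=0$. The degree of a sum is at most the maximum of the degrees. For $\phi\neq0$, $\sigma\in\liet$ and small $\epsilon>0$,
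\begin{equation}\label{eq:deg}
\deg_\tau(\phi-\phi_\tau)<\deg_\tau\phi,\qquad
\deg_{\tau+\epsilon\sigma}\phi=\deg_\tau\phi+\epsilon\deg_\sigma\phi_\tau .
\end{equation}
Let $\cR(D)$ be the ring obtained from $\Bbbk[\T]$ by inverting all face polynomials of $D$. A face of a face is a face, so $\cR(D)$ is stable under $\phi\mapsto\phi_\tau$.

The \emph{expansion} of $\phi=g/D$ in the direction $\tau$ is
\begin{equation}\label{eq:E}
E_\tau\phi=\sum_{k\ge1}\frac{g\,(D_\tau-D)^{k-1}}{D_\tau^k}.
\end{equation}
After collecting terms, this is a formal series of $\tau$-homogeneous rational functions, with finitely many terms above any given degree. It is the only such series whose partial sums differ from $\phi$ by functions of degree tending to $-\infty$. Hence $E_\tau$ is well defined, additive and multiplicative. If $\phi$ is $\sigma$-homogeneous, then by \eqref{eq:E} so are the terms of $E_\tau\phi$, with the same $\sigma$-degree.

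\begin{definition}
For a sublattice $\Gamma\subseteq\Lambda^*$, let $\cS(D,\Gamma)$ be the collection of affine subspaces $\mu+L(D_\tau)$ with $\mu\in\Gamma$, $\tau\in\liet$. Call two points equivalent if they lie on the same members of this collection. The connected components of the equivalence classes are its \emph{cells}. The members of $\cS=\cS(D,\Xi^*)$ are the \emph{admissible subspaces}.
\end{definition}

For $D=\prod(1-ut^{-\alpha})$, the polytope $N(D)$ is the zonotope $-\sum[0,1]\alpha$, and $\cS$ consists of the $\Xi^*$-translates of spans of sublists, as in \cite{BV,LM}.

\subsection{The sums and their regularization}\label{subsec:reg}
\begin{definition}
Let $f\in\C(\T)$, with a fixed presentation $f=g/D$ in lowest terms. Its \emph{Verlinde sum} is
\[
V_f(\lambda,\ell)=\sum_{t\in\T_\ell,\ D(t)\ne0}t^\lambda f(t),\qquad(\lambda,\ell)\in\Lambda^*\times\N.
\]
\end{definition}

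A fraction $g/D$ over $\Bbbk$, not necessarily in lowest terms, is \emph{nonresonant} if no face polynomial of $D$ vanishes at a torsion point of $\T$. Then every element of $\cR(D)$ can be evaluated on every $\T_\ell$, and we define $V_{g/D}$ by the same formula, with no terms omitted.

Every Verlinde sum is a specialization of a nonresonant one. Let $\Bbbk=\C(z)$ be the function field of a second copy of the torus, and put
\[
\tilde f(t)=\frac{g(t)D(t)}{D(zt)^2}\in\Bbbk(\T).
\]
This fraction is nonresonant. It has the same degrees $\deg_\tau$ and the same admissible subspaces as $f$. Its numerator vanishes at the points omitted from $V_f$, so $V_{\tilde f}(\lambda,\ell)$ is regular at $z=1$, with value $V_f(\lambda,\ell)$.

We fix a $\C$-linear map $\CT\colon\C(z)\to\C$ which takes a function regular at $z=1$ to its value there. For example, one may take successive constant terms in $z_1-1,\dots,z_r-1$. Thus $V_f=\CT V_{\tilde f}$.

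\section{Partial fractions}\label{sec:pf}
A rational function of one variable is the sum of a proper fraction and a polynomial. We need a version of this fact in several variables.

\begin{definition}
A function $\phi=g/D\in\Bbbk(\T)$ is \emph{proper at $\gamma\in\liet$} if
\[
\deg_\tau\phi\le\pair\gamma\tau\quad\text{for all }\tau\in\liet,
\]
or equivalently if $N(g)\subseteq\gamma+N(D)$. It is \emph{negligible at $\gamma$} if it is a finite sum of functions, each of which is $\sigma$-homogeneous of degree different from $\pair\gamma\sigma$ for some $\sigma$. We denote these two vector spaces by $\Prop_\gamma$ and $\Negl_\gamma$.
\end{definition}

If $\psi\neq0$ is $\tau$-homogeneous, then $\deg_{-\tau}\psi=-\deg_\tau\psi$. Hence, for such $\psi$,
\begin{equation}\label{eq:hom}
\psi\in\Prop_\beta\quad\Longrightarrow\quad\deg_\tau\psi=\pair\beta\tau.
\end{equation}

\begin{theorem}[Partial fraction decomposition]\label{th:pf}
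Let $\gamma\in\liet$.
\begin{enumerate}
\item[(a)] We have $\Bbbk(\T)=\Prop_\gamma\oplus\Negl_\gamma$. The projection $\Pi_\gamma$ onto the first summand preserves each ring $\cR(D)$.
\item[(b)] Every $\phi\in\Bbbk(\T)$ is uniquely a finite sum $\sum_{\beta\in\liet}\phi^\beta$, where $\phi^\beta$ is proper at $\beta$ and $(\beta-\gamma)$-homogeneous. The summands are
\[
\phi^\beta=\Pi_\beta E_{\beta-\gamma}\,\phi .
\]
\end{enumerate}
\end{theorem}

Here $\Pi_\beta$ is applied to a series $E_\tau\phi$ term by term. All terms except the one of degree $\pair\beta\tau$ are negligible at $\beta$.

\begin{proof}
\noindent{\bf Step 1.} We show that each nonzero $\phi\in\cR(D)$ has a decomposition as in (b), with summands in $\cR(D)$.

The function
\[
m_\phi(\sigma)=\deg_\sigma\phi-\pair\gamma\sigma-\tfrac12|\sigma|^2
\]
is continuous and tends to $-\infty$ as $|\sigma|\to\infty$. Let $\tau$ be a maximum point, and put $\beta=\gamma+\tau$. By \eqref{eq:deg}, the one-sided derivative of $m_\phi$ at $\tau$ in the direction $\sigma$ is $\deg_\sigma\phi_\tau-\pair\beta\sigma$. These derivatives are nonpositive, so $\phi_\tau$ is proper at $\beta$. Together with \eqref{eq:hom}, this gives
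\[
\max m_\phi=\tfrac12|\tau|^2,\qquad m_{\phi_\tau}(\sigma)\le\tfrac12|\tau|^2-\tfrac12|\sigma-\tau|^2 .
\]
Using \eqref{eq:deg} again, we see that $m_{\phi-\phi_\tau}\le\max m_\phi$, and that equality can hold only at maximum points of $m_\phi$ other than $\tau$.

Put $\phi^\beta=\phi_\tau$, replace $\phi$ by $\phi-\phi_\tau\in\cR(D)$, and repeat as long as the remainder is nonzero. The vectors $\tau$ that occur are distinct and of nonincreasing length. To see that the process stops, write $\phi_\tau=B/C$, where $C$ is a $\tau$-homogeneous product of face polynomials of $D$. Then $\tau\perp L(C)$, and $N(B)\subseteq\beta+N(C)$ gives $\beta\in\Lambda^*+L(C)$. Thus $\tau$ lies in the orthogonal projection of $\Lambda^*-\gamma$ to $L(C)^\perp$. This is a translated lattice, since $L(C)$ is rational. There are finitely many possible $L(C)$, so only finitely many $\tau$ can occur.

\medskip\noindent{\bf Step 2.} We prove (a).

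For $\beta\ne\gamma$ and $\tau=\beta-\gamma$, a nonzero $\phi^\beta$ has $\tau$-degree $\pair\gamma\tau+|\tau|^2$, and so is negligible at $\gamma$. In view of Step 1, it remains to show that $\Prop_\gamma\cap\Negl_\gamma=0$.

Consider the commuting derivations $\theta_\sigma$ defined by $\theta_\sigma t^\nu=\pair\nu\sigma t^\nu$. They do not increase any degree, so they preserve $\Prop_\gamma$. If $\theta_\sigma\psi=c\psi$ with $\psi\ne0$, comparison of leading terms gives $\deg_\sigma\psi=c$ and $\deg_{-\sigma}\psi=-c$. Hence $\theta_\sigma-c$ is injective on $\Prop_\gamma$ whenever $c\ne\pair\gamma\sigma$. Every element of $\Negl_\gamma$ is annihilated by a product of such operators, and (a) follows.

\medskip\noindent{\bf Step 3.} We prove the formula for $\phi^\beta$, which also gives uniqueness.

Let $\tau=\beta-\gamma$ and $\tau'=\beta'-\gamma$, and let $\psi$ be $\tau'$-homogeneous and proper at $\beta'$. If $\beta=\beta'$, then $\Pi_\beta E_\tau\psi=\psi$. It suffices to show that $\Pi_\beta E_\tau\psi\ne0$ forces $\beta=\beta'$.

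The terms of $E_\tau\psi$ are $\tau'$-homogeneous of degree $\pair{\beta'}{\tau'}$. Since one of them is not negligible at $\beta$, we have $\pair{\beta-\beta'}{\tau'}=0$. That term has $\tau$-degree $\pair\beta\tau$, so $\pair\beta\tau\le\deg_\tau\psi\le\pair{\beta'}\tau$. Therefore
\[
|\beta-\beta'|^2=\pair{\beta-\beta'}{\tau-\tau'}\le0.\qedhere
\]
\end{proof}

For $\gamma$ regarded as a point of $\liet^*$, the projection $\Pi_\gamma$ does not involve the inner product. We next examine its dependence on $\gamma$.

\begin{proposition}\label{prop:cell}
Let $\phi=g/D$, where all exponents of $g$ and $D$ lie in a sublattice $\Gamma\subseteq\Lambda^*$.
\begin{enumerate}
\item[(a)] For all $\beta,\tau\in\liet$, we have $\Pi_\beta E_\tau\phi=0$ unless $\beta\in\Gamma+L(D_\tau)$.
\item[(b)] The map $\gamma\mapsto\Pi_\gamma\phi$ is constant on each cell of $\cS(D,\Gamma)$.
\end{enumerate}
\end{proposition}

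\begin{proof}
(a) Let $\nu_0$ be an exponent of $D_\tau$. The terms of \eqref{eq:E} are linear combinations of functions $t^\nu/D_\tau^k$ with $\nu\in\Gamma$. For every $\sigma\perp L(D_\tau)$, such a function is $\sigma$-homogeneous of degree $\pair{\nu-k\nu_0}\sigma$. It is therefore negligible at $\beta$ unless $\beta\in\nu-k\nu_0+L(D_\tau)$.

(b) Put $\psi=\Pi_\gamma\phi$, and let $\gamma'$ be a nearby point of the same cell. Then $\phi-\psi$ is still negligible at $\gamma'$, so it suffices to show that $\psi$ is proper at $\gamma'$. We may assume $\psi\neq0$. The function $\tau\mapsto\deg_\tau\psi$ is linear on the cones of a finite complete fan. Hence the inequality $\deg_\tau\psi\le\pair{\gamma'}\tau$ need only be checked on finitely many generators $\tau$ of these cones.

If $\deg_\tau\psi<\pair\gamma\tau$, it holds by continuity. If $\deg_\tau\psi=\pair\gamma\tau$, then $\psi_\tau$ is proper at $\gamma$ by \eqref{eq:deg}. As $\Pi_\gamma E_\tau$ vanishes on $\Negl_\gamma$, we obtain
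\[
\Pi_\gamma E_\tau\phi=\Pi_\gamma E_\tau\psi=\psi_\tau\ne0 .
\]
By (a), the subspace $\gamma+L(D_\tau)$ belongs to $\cS(D,\Gamma)$. It therefore contains $\gamma'$, and $\pair{\gamma'}\tau=\pair\gamma\tau$.
\end{proof}

\section{Decomposition formula}

\subsection{The general formula}
Fix any point $\gamma\in\liet$.

\begin{definition}\label{def:germ}
Let $f=g/D$ be nonresonant. The \emph{germ} of $V_f$ at $\beta\in\liet$ is
\[
\Ver_{(f;\beta)}(\lambda,\ell)=\sum_{y\in\T_\ell}\big(\Pi_{\ell\beta}(t^\lambda f)\big)(y).
\]
Let $P^k_{(f,\tau)}(\nu)$ be the coefficient of $t^{-\nu}$ in $g\,(D_\tau-D)^{k-1}$, and put
\begin{equation}\label{eq:term}
V_f^\beta=\sum_{k\ge1}\Ver_{(D_\tau^{-k};\beta)}\star P^k_{(f,\tau)},\qquad\tau=\beta-\gamma,
\end{equation}
where $\star$ is convolution in $\lambda$. For an arbitrary $f\in\C(\T)$ we put $\Ver_{(f;\beta)}=\CT\Ver_{(\tilde f;\beta)}$ and $V_f^\beta=\CT V_{\tilde f}^\beta$.
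\end{definition}

The two definitions agree when both apply (Remark \ref{rem:reg}).

\begin{theorem}[Decomposition formula]\label{th:main}
Let $f=g/D$ be any element of $\C(\T)$, or a nonresonant fraction over $\Bbbk$, and let $\gamma\in\liet$ be arbitrary. Put
\[
\cB=\{\beta\in\liet\mid\beta\in\Xi^*+L(D_{\beta-\gamma})\}.
\]
Each $\beta\in\cB$ is the orthogonal projection of $\gamma$ to an admissible subspace, and
\begin{equation}\label{eq:main}
V_f=\sum_{\beta\in\cB}V_f^\beta .
\end{equation}
The sums \eqref{eq:term} and \eqref{eq:main} are finite at each $(\lambda,\ell)$. Moreover:
\begin{enumerate}
\item[(a)] $V_f^\beta(\lambda,\ell)=0$ unless $\beta\in\cB$ and $\pair{\lambda-\ell\beta}\tau\ge-\deg_\tau f$, where $\tau=\beta-\gamma$.
\item[(b)] The central term is $V_f^\gamma=\Ver_{(f;\gamma)}$. It is independent of the inner product, and depends on $\gamma$ only through the cell $\cc$ of $\cS$ containing $\gamma$.
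\item[(c)] We have $\Ver_{(f;\gamma)}(\lambda,\ell)=V_f(\lambda,\ell)$ whenever $\lambda+\nu\in\ell\cc+N(D)$ for all exponents $\nu$ of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
A point $\beta\in\cB$ is the projection of $\gamma$ to $\beta+L(D_\tau)$, because $\tau\perp L(D_\tau)$. In particular, bounded subsets of $\cB$ are finite.

Suppose first that $f$ is nonresonant. Comparing \eqref{eq:term} with \eqref{eq:E}, we find
\begin{equation}\label{eq:term2}
V_f^\beta(\lambda,\ell)=\sum_{y\in\T_\ell}\big(\Pi_{\ell\beta}E_\tau(t^\lambda f)\big)(y).
\end{equation}
Only the part of $\tau$-degree $\ell\pair\beta\tau$ contributes. This involves finitely many $k$, and it vanishes if $\pair\lambda\tau+\deg_\tau f<\ell\pair\beta\tau$. Now apply Theorem \ref{th:pf}(b) to $t^\lambda f$ with center $\ell\gamma$, and sum over $\T_\ell$. Since $E_{\ell\tau}=E_\tau$, the result is the finite sum $V_f(\lambda,\ell)=\sum_{\beta\in\liet}V_f^\beta(\lambda,\ell)$.

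To see which $\beta$ contribute, put $(\Tr\phi)(t)=\sum_{y\in\T_\ell}\phi(yt)$. Translations preserve degrees and homogeneity, so $\Tr$ commutes with $\Pi_{\ell\beta}$ and $E_\tau$. Thus \eqref{eq:term2} is the value at $t=1$ of
\[
\Pi_{\ell\beta}E_\tau\Tr(t^\lambda f).
\]
Write $\Tr(t^\lambda f)$ as a fraction with denominator $D^\sharp(t)=\prod_{y\in\T_\ell}D(yt)$. Numerator and denominator are $\T_\ell$-invariant, so their exponents lie in $\ell\Xi^*$. The polytope $N(D^\sharp)$ is a dilate of $N(D)$, so $L(D^\sharp_\tau)=L(D_\tau)$ and $\cS(D^\sharp,\ell\Xi^*)=\ell\cS$. Proposition \ref{prop:cell}(a) now shows that $V_f^\beta=0$ for $\beta\notin\cB$. Proposition \ref{prop:cell}(b) gives (b), as $E_0$ is the identity.

For (c), we may assume by linearity that $g=t^\nu$. Then $\lambda+\nu\in\ell\gamma'+N(D)$ for some $\gamma'\in\cc$. This says that $t^\lambda f$ is proper at $\ell\gamma'$, so $\Ver_{(f;\gamma')}(\lambda,\ell)=V_f(\lambda,\ell)$. Now use (b).

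For general $f\in\C(\T)$, apply these arguments to $\tilde f$ and then apply $\CT$. In (c), use that $t^{\lambda+\nu}D(t)/D(zt)^2$ has the same degrees as $t^{\lambda+\nu}/D(t)$.
\end{proof}

\begin{remark}\label{rem:reg}
At a level $\ell$ for which no face polynomial of $D$ vanishes on $\T_\ell$, the regularization has no effect. Indeed, Step 1 in the proof of Theorem \ref{th:pf} only takes leading parts and differences. So the summands of $t^\lambda\tilde f$ are Laurent polynomials in $z,t$ divided by products of the $D_\sigma(zt)$. Setting $z=1$ preserves their properness and homogeneity, and by uniqueness yields the summands of $t^\lambda f$. At other levels, the individual terms may depend on the choices made in Section \ref{subsec:reg}.
\end{remark}

\begin{remark}
If $f$ is nonresonant and $\gamma\notin\Xi^*$, part (a), applied to the fraction $g/1$, gives $\nabla_D\Ver_{(f;\gamma)}=\Ver_{(g;\gamma)}=0$. The germ thus continues $V_f$ from the region in (c) to a solution of the homogeneous difference equation on the whole lattice.
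\end{remark}

\subsection{Products of binomials}
Let $\ua$ be a list of pairs $(\alpha,u)$ with $0\neq\alpha\in\Lambda^*$ and arbitrary $u\in\C^\times$. Put $f_\ua=\prod(1-ut^{-\alpha})^{-1}$, and write $V_\ua$ and $\Ver_{(\ua;\beta)}$ for its Verlinde sum and germs. Let $\ua_\tau$ be the sublist with $\alpha\perp\tau$, and $\ua_\tau^{\mathsf c}$ its complement. The \emph{partition function} $P_{(\ua^{\mathsf c}_\tau,\tau)}(\nu)$ is the coefficient of $t^{-\nu}$ in $E_\tau f_{\ua_\tau^{\mathsf c}}$. It agrees with that of \cite[Section 3]{LM}.

A \emph{chamber} of $\Delta\in\cS$ is a component of the complement in $\Delta$ of the admissible subspaces of smaller dimension. The center $\gamma$ is \emph{generic} if each $\gamma_\Delta$ lies in a chamber of $\Delta$, and each $\tau_\Delta$ is orthogonal only to those $\alpha$ that are parallel to $\Delta$. In that case $\Delta\mapsto\gamma_\Delta$ is a bijection $\cS\to\cB$.

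By an \emph{exponential polynomial} we mean a function $\sum_jw_j^\lambda\,q_{j,\ell}(\lambda)$, with finitely many fixed points $w_j$ of the complexified torus and polynomials $q_{j,\ell}$ of bounded degree. A quasi-polynomial in $(\lambda,\ell)$ is of this form, with torsion points $w_j$.

\begin{corollary}\label{cor:toric}
For all such lists $\ua$ and all $\gamma\in\liet$, formula \eqref{eq:main} reads
\begin{equation}\label{eq:toric}
V_\ua=\sum_{\beta\in\cB}\Ver_{(\ua_\tau;\beta)}\star P_{(\ua_\tau^{\mathsf c},\tau)},\qquad\tau=\beta-\gamma,
\end{equation}
and its terms do not depend on $\CT$. If $\beta$ lies in a chamber of a top-dimensional $\Delta\in\cS$, then $\Ver_{(\ua;\beta)}$ is supported on $\{\lambda\in\ell\Delta\}$ and is an exponential polynomial there. If moreover all $u$ are roots of unity, it is the quasi-polynomial germ of \cite{LM}.
\end{corollary}

\begin{proof}
We have $E_\tau\tilde f_\ua=\tilde f_{\ua_\tau}\sum_\nu\tilde P_\tau(\nu)t^{-\nu}$. Here $\tilde P_\tau(\nu)$ is a Laurent polynomial in $z$, with value $P_{(\ua_\tau^{\mathsf c},\tau)}(\nu)$ at $z=1$. By \eqref{eq:term2},
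\begin{equation}\label{eq:toric2}
V_{\tilde f_\ua}=\sum_\beta\Ver_{(\tilde f_{\ua_\tau};\beta)}\star\tilde P_\tau .
\end{equation}
Let $L$ be the span of the weights. For $\sigma\perp L$, the function $t^\lambda\tilde f_\ua$ is $\sigma$-homogeneous of degree $\pair\lambda\sigma$. Hence the germ of $\tilde f_\ua$ at any point $\beta$ is supported on $\{\lambda\in\ell(\beta+L)\}$. On the support of the central term of \eqref{eq:toric2}, all other nonzero terms therefore involve shorter lists. By induction on the length of the list, all germs are regular at $z=1$. Setting $z=1$ gives \eqref{eq:toric}.

Let $\beta$ lie in a chamber of a top-dimensional $\Delta$. For a subspace $L'\subsetneq L$ spanned by a sublist, put $Q_{L'}=\prod_{\alpha\notin L'}(1-ut^{-\alpha})^2$. The denominator of $Q_{L'}(zt)\tilde f_\ua(t)$ involves only weights in $L'$. As $\beta\notin\Xi^*+L'$, its germ at $\beta$ vanishes by Theorem \ref{th:main}(a), applied with center $\beta$. Thus $\nabla_{Q_{L'}}\Ver_{(\ua;\beta)}=0$. At a common zero of all $Q_{L'}$, the weights with $t^\alpha=u$ span $L$. So the $Q_{L'}$ generate an ideal of finite codimension in the group algebra of $\Lambda^*\cap L$, independent of $\ell$. The functions annihilated by such an ideal are exponential polynomials on each coset.

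Finally, let all $u$ be roots of unity, and compare \eqref{eq:toric} with \eqref{eq:LM} for generic $\gamma$. By induction on the length of the list, the terms with $\Delta$ not top-dimensional agree. The remaining terms have disjoint supports, so they agree as well. Both kinds of germs are constant on chambers, which proves the last claim.
\end{proof}

\section{Quasi-polynomial behavior}
We now show that the special form of the terms in Corollary \ref{cor:toric} occurs for no other denominators. The reason is that a factor of $D$ can be detected from the values of $V_f$ on an arbitrarily thin cone. Call a Laurent polynomial \emph{cyclotomic} if it is a unit times $1-ut^{-\alpha}$, with $u$ a root of unity.

\begin{theorem}\label{th:rigid}
Let $f=g/D\in\C(\T)$ be in lowest terms, and let $F$ be an irreducible factor of $D$ that is not cyclotomic. Let $\Omega\subseteq\liet$ be an open set meeting $\Xi^*+L(F)$. Suppose that $Q\in\C[\T]$ satisfies
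\[
\nabla_QV_f(\lambda,\ell)=0\qquad\text{for all }\lambda\in\Lambda^*\cap\ell\Omega
\]
and all $\ell$ in an infinite arithmetic progression. Then $F$ divides $Q$.
\end{theorem}

We use Cassels' embedding theorem \cite{Ca}: given a finitely generated field $K$ of characteristic zero and finitely many nonzero elements of $K$, there are infinitely many primes $p$ for which some embedding $K\to\Q_p$ takes these elements to units.

Choose coordinates $t_1,\dots,t_r$ on $\T$ and put $\theta_i=t_i\,\partial/\partial t_i$. For a differential operator $A$, we write $A\bullet\phi=t^{-s}A(t^s\phi)$, with indeterminates $s=(s_1,\dots,s_r)$. In this action $\theta_i$ acts as $\theta_i+s_i$. The letters $a,b$ denote multi-indices.

\begin{proof}
Suppose $F\nmid Q$, and put $L=L(F)$.

\medskip\noindent{\bf Step 1.} \emph{Reduction to a simple pole with $\dim L\ge2$.}

Write $D=F^kD'$ with $F\nmid D'$, and put
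\[
h=F^{k-1}(D')^2Qf=G/F,\qquad G=QgD'.
\]
Then $F\nmid G$, and $G$ vanishes wherever $D'$ does. Choose a ball in $\Omega\setminus\Xi^*$, with center $\mu\in\Xi^*+L$ and radius $4\rho$. For all large $\ell$ in the progression,
\begin{equation}\label{eq:vanish}
\sum_{t\in\T_\ell,\ F(t)\ne0}t^\lambda h(t)=0,\qquad\sum_{t\in\T_\ell}t^\lambda=0\qquad\text{if }|\lambda-\ell\mu|\le3\rho\ell .
\end{equation}

Suppose $\dim L=1$. We may take $F=1-ut^{-\alpha}$, with $\alpha$ primitive and $u$ not a root of unity. Let $e\alpha$ generate $\Xi^*\cap L$, with $e>0$. By periodicity we may assume $\mu\in(0,e)\alpha$. On $\T_\ell$ we have $F^{-1}=(1-u^{e\ell})^{-1}\sum_{0\le j<e\ell}u^jt^{-j\alpha}$. So for $\ell$ large and $\lambda$ at bounded distance from $\ell\mu$, the first sum in \eqref{eq:vanish} is a nonzero multiple of $\sum_jc_ju^j$, where $c_j$ is the coefficient of $t^{j\alpha}$ in $t^\lambda G$. It follows that every component of $G$ for the grading by $\Lambda^*/\Z\alpha$ vanishes on $\{t^\alpha=u\}$. This contradicts $F\nmid G$. From now on $\dim L\ge2$.

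\medskip\noindent{\bf Step 2.} \emph{Choice of the level.}

Multiply $F$ and $G$ by a monomial so that $F$ has nonzero constant term. The exponents of $F$ then generate a lattice $\Gamma$ spanning $L$. Choose $R$ such that these exponents have length at most $R-1$, and every point of $L$ is within distance $R$ of $\Gamma$. Choose $m$ in the progression so large that $\rho m\ge2R$ and that
\[
Y=\{y\in\T_m\mid F(y)\ne0\}
\]
is nonempty. Let $\HH\subseteq\T_m$ be the annihilator of $\Gamma+m\Xi^*$. The translates $F(yt)$, for $y\in\T_m/\HH$, are distinct irreducible Laurent polynomials with the same exponents and the same constant term. They are therefore pairwise coprime.

Next choose $n$ such that any Laurent polynomial with exponents in a ball of radius $R\cdot\#\T_m$ is a monomial times a polynomial of total degree at most $n$. Lemma \ref{lem:op} below provides $h'=G'/F$ with $F\nmid G'$, and differential operators $A_a$ with coefficients in $\C[\T]$, such that for $|a|\le n$
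\begin{equation}\label{eq:op}
A_a\bullet h=s^ah'+\sum_{|b|\le n}s^bq_{ab}+\sum_{|b|>n}s^b\phi_{ab}.
\end{equation}
Here $q_{ab}\in\C[\T]$ and $\phi_{ab}\in\C[\T][F^{-1}]$, and the sums are finite.

Let $K\subseteq\C$ be a finitely generated field containing the coefficients of all these data, and the roots of unity of order $d\cdot\#\T_m$, where $d$ is the step of the progression. Embed $K$ in $\Q_p$, with $p$ large compared with all previous choices. We require the following to be units: the nonzero coefficients of the data, the numbers $F(y)$ for $y\in Y$, and the nonzero coefficients of resultants certifying that $F,G'$ are coprime and that the above translates of $F$ are pairwise coprime. These coprimality statements then also hold modulo $p$.

The presence of the roots of unity forces $p\equiv1$ modulo $d\cdot\#\T_m$. Hence
\[
\ell=mp
\]
belongs to the progression, and $\T_\ell=\{t\mid t^p\in\T_m\}$.

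\medskip\noindent{\bf Step 3.} \emph{The Cartier operator.}

Define $(\cC\phi)(t)=p^{-r}\sum_{w^p=t}\phi(w)$. This operator takes $t^\nu$ to $t^{\nu/p}$ if $\nu\in p\Lambda^*$, and to zero otherwise. It satisfies
\[
\cC\big(\psi(t^p)\phi\big)=\psi\,\cC\phi,\qquad\cC\theta_i=p\,\theta_i\cC .
\]
Let $\cA$ be the ring of fractions $B/C$ with $B,C\in\Z_p[\T]$ and $C$ congruent modulo $p$ to a power of $F$. It is stable under the $\theta_i$, and its elements take values in $\Z_p$ on $Y$. It is also stable under $\cC$. Indeed, $\prod_{\zeta^p=1}C(\zeta t)$ is a multiple of $C$ in $\Z_p[\T]$, and has the form $C^\sharp(t^p)$ with $C^\sharp\equiv C^{p^{r-1}}$ modulo $p$. Taking $C=F$, we see also that $F(t)\ne0$ whenever $t^p\in Y$.

For $\phi\in\cA$ put $I(\phi)=\sum_{y\in Y}F(y)\,(\cC\phi)(y)$. Then
\begin{equation}\label{eq:div}
I(\theta^a\phi)=p^{|a|}\sum_{y\in Y}F(y)\,(\theta^a\cC\phi)(y)\in p^{|a|}\Z_p .
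\end{equation}
For $\phi=t^\lambda h$ or $\phi=t^\lambda$, the number $I(\phi)$ lies in $K$, and may be computed in $\C$ as $p^{-r}\sum_{t^p\in Y}F(t^p)\phi(t)$. The factor $F(t^p)$ vanishes at the other points of $\T_\ell$, and its exponents have length at most $pR\le\rho\ell$. So \eqref{eq:vanish} gives
\begin{equation}\label{eq:vanish2}
I(t^\lambda h)=I(t^\lambda)=0\qquad\text{if }|\lambda-\ell\mu|\le2\rho\ell .
\end{equation}

Since $F^p\equiv F(t^p)$ modulo $p$, we have
\begin{equation}\label{eq:modp}
\cC(t^\lambda h')\equiv G_\lambda/F\pmod{p\cA},\qquad G_\lambda=\cC(t^\lambda G'F^{p-1}).
\end{equation}
As $p$ is large, the exponents of $G_\lambda$ lie within distance $R$ of $\lambda/p$. Reducing modulo $p$, define
\[
\Psi_\lambda(t)=\sum_{y\in Y}F(y)\,\frac{G_\lambda(yt)}{F(yt)}\in\Fp(\T).
\]

\medskip\noindent{\bf Step 4.} \emph{Claim: $\Psi_\lambda=0$ whenever $|\lambda-\ell\mu|\le\rho\ell$.}

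Extend $I$ to a linear functional $J$ on $\cA[s]$ by $J(s^b\phi)=I((-\theta)^b\phi)$. By construction, $J$ vanishes on the image of each $\theta_i+s_i$. Write the operator $t^\lambda A_a$ as $\sum_b\theta^b\circ c_b$, with Laurent polynomials $c_b$ on the right. Their exponents lie within a distance of $\lambda$ that is independent of $p$. By \eqref{eq:vanish2},
\[
J\big((t^\lambda A_a)\bullet h\big)=I(c_0h)=0,\qquad J(s^bt^\lambda q_{ab})=0 .
\]
By \eqref{eq:div}, $J(s^bt^\lambda\phi_{ab})\in p^{n+1}\Z_p$ for $|b|>n$. Hence \eqref{eq:op} implies
\[
I\big(\theta^a(t^\lambda h')\big)\in p^{n+1}\Z_p\qquad\text{for }|a|\le n .
\]
Divide by $p^{|a|}$ and use \eqref{eq:div} and \eqref{eq:modp}. We obtain $(\theta^a\Psi_\lambda)(1)=0$ for $|a|\le n$. Since $p>n$, the function $\Psi_\lambda$ vanishes to order greater than $n$ at $t=1$. So does the Laurent polynomial $\Psi_\lambda(t)\prod_{y\in Y}F(yt)$, whose exponents lie within distance $R\cdot\#\T_m$ of $\lambda/p$. By the choice of $n$, it is zero.

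\medskip\noindent{\bf Step 5.} \emph{Claim: $\Psi_\lambda\ne0$ for some $\lambda$ with $|\lambda-\ell\mu|\le\rho\ell$.}

In this step we work over $\Fp$. We have $G'F^{p-1}=\sum_\lambda t^{-\lambda}G_\lambda(t^p)$, where $\lambda$ runs over representatives of $\Lambda^*/p\Lambda^*$. The left side is not divisible by $F^p=F(t^p)$, so some $G_{\lambda_0}$ is not divisible by $F$.

Grade $\Fp[\T]$ by $\Lambda^*/\Gamma$. Since $F$ is homogeneous, it divides a Laurent polynomial exactly when it divides each graded component. Let $\chi$ be an exponent of a component of $G_{\lambda_0}$ not divisible by $F$. Choose $\kappa\in\Gamma+m\Xi^*$ with $|\kappa-m\mu|\le R$, and put $\lambda=\lambda_0+p(\kappa-\chi)$. Then
\[
|\lambda-\ell\mu|\le|\lambda_0-p\chi|+p|\kappa-m\mu|\le2pR\le\rho\ell .
\]
Moreover $G_\lambda=t^{\kappa-\chi}G_{\lambda_0}$, so the component of $G_\lambda$ of degree $\kappa+\Gamma$ is not divisible by $F$.

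The sum $S(t)=\sum_{y\in\HH}G_\lambda(yt)$ is $\#\HH$ times the part of $G_\lambda$ with exponents in $\Gamma+m\Xi^*$. As $\#\HH$ is prime to $p$, we have $F\nmid S$. Now
\[
\Psi_\lambda(t)=\sum_{y\in Y/\HH}F(y)\,\frac{S(yt)}{F(yt)} .
\]
The denominators are pairwise coprime, and no summand is a Laurent polynomial. Hence $\Psi_\lambda\ne0$. This contradicts Step 4 and proves the theorem.
\end{proof}

It remains to construct the operators used in Step 2.

\begin{lemma}\label{lem:op}
Let $F\in\C[\T]$ be irreducible, with nonzero constant term and $\dim L(F)\ge2$. Let $h=G/F$ with $F\nmid G$. For every $n$ there are $h'=G'/F$ with $F\nmid G'$, and differential operators $A_a$ with coefficients in $\C[\T]$, satisfying \eqref{eq:op} for $|a|\le n$.
\end{lemma}

\begin{proof}
Let $Z$ be the hypersurface $F=0$ in the complexified torus, and $\mathcal O$ the localization of $\C[\T]$ at the prime ideal $(F)$. We may assume that $F$ involves $t_r$. Then $F\nmid\theta_rF$, and the vector fields
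\[
\xi_i=\theta_i-\frac{\theta_iF}{\theta_rF}\,\theta_r,\qquad i<r,
\]
have coefficients in $\mathcal O$ and annihilate $F$. For $b\in\Z_{\ge0}^{r-1}$ put $w_b=\xi^b\bullet1\in\mathcal O[s]$. We claim that the images of the $w_b$ span $\C(Z)[s]/(s)^{n+1}$ over $\C(Z)$.

It suffices to show that their values at one point $x\in Z$ with $\theta_rF(x)\ne0$ span $\C[s]/(s)^{n+1}$. Put $X_i=\log(t_i/x_i)$ near $x$. Then $X_1,\dots,X_{r-1}$ are local coordinates on $Z$, with coordinate vector fields $\xi_i$, and
\[
w_b(x)=\sum_a\frac{s^a}{a!}\,(\xi^bX^a)(x).
\]
If these vectors do not span, there is a nonzero polynomial $q$ such that $q(X_1,\dots,X_r)$ vanishes on $Z$ near $x$.

This is excluded by Ax's theorem \cite{Ax}, or directly as follows. By analytic continuation, $q(2\pi\mathrm i\,\eta)=0$ for all $\eta$ in the image of $\pi_1(Z_{\mathrm{reg}})\to\Z^r$. For $\nu\ne0$, the function $t^\nu$ is nonconstant on $Z$, since $\dim L(F)\ge2$. It therefore vanishes along a divisor in a smooth compactification of $Z_{\mathrm{reg}}$. A small loop around this divisor gives an $\eta$ with $\pair\nu\eta\ne0$. So the image has rank $r$ and is Zariski dense, whence $q=0$. This proves the claim.

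Now choose $c_{ab}\in\mathcal O$, finitely many of them nonzero, with
\[
\sum_bc_{ab}w_b\in s^a+F\,\mathcal O[s]+(s)^{n+1}.
\]
Since $(\xi^b\circ G^{-1})\bullet h=w_b/F$, the operator $\sum_bc_{ab}\,\xi^b\circ G^{-1}$ takes $h$ to $s^a/F$, modulo $\mathcal O[s]$ and terms of order greater than $n$ in $s$. Multiply these operators on the left by a common denominator $G'\notin(F)$ of their coefficients and of the error terms in $\mathcal O[s]$. The resulting operators $A_a$ satisfy \eqref{eq:op}.
\end{proof}

Call a function of $(\lambda,\ell)$ \emph{elementary} if it is a fixed translate in $\lambda$ of a convolution $U\star P_{(\ua,\tau)}$ of the following kind. The function $U$ is supported on $\{\lambda\in\ell\Delta\}$, for a rational affine subspace $\Delta$, and is an exponential polynomial there. The vector $\tau$ is normal to $\Delta$ and orthogonal to no weight of $\ua$. The function is of \emph{quasi-polynomial type} if $U$ is quasi-polynomial on that set and all $u$ are roots of unity, as in \eqref{eq:LM}.

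\begin{corollary}\label{cor:range}
Let $f=g/D\in\C(\T)$ be in lowest terms.
\begin{enumerate}
\item[(a)] $V_f$ is a finite sum of elementary functions on $\{\lambda\in\ell\Omega\}$, for every bounded open $\Omega$, if and only if $D$ is a unit times a product of binomials $1-ut^{-\alpha}$.
\item[(b)] The elementary functions can be taken of quasi-polynomial type if and only if moreover all these $u$ are roots of unity.
\item[(c)] Suppose $r\ge2$ and some irreducible factor of $D$ has an $r$-dimensional Newton polytope. Then there is no nonempty open $\Omega$ such that $V_f$ is a quasi-polynomial, or an exponential polynomial, on $\{\lambda\in\ell\Omega\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $f=gf_\ua$, then $V_f=\nabla_gV_\ua$. Apply Corollary \ref{cor:toric} with generic $\gamma$. By Theorem \ref{th:main}(a), only finitely many terms contribute when $\lambda/\ell$ is bounded. This proves sufficiency in (a) and (b).

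Conversely, take $\Omega$ containing $0$. The factor $P_{(\ua,\tau)}$ of an elementary function is removed by the difference operator of $\prod(1-ut^{-\alpha})$. If $\dim\Delta>0$, choose a nonzero weight $\alpha$ parallel to $\Delta$. Then $U$ is annihilated by a power of $\prod_j(1-w_j^\alpha t^{-\alpha})$. So there is a product $Q$ of binomials, cyclotomic in case (b), such that $\nabla_QV_f$ vanishes on $\ell\Omega'$ for large $\ell$. Here $\Omega'$ is any ball whose closure lies in $\Omega$ and avoids the finitely many zero-dimensional $\Delta$. For any irreducible factor $F$ of $D$, such a ball can be centered on $L(F)$. By Theorem \ref{th:rigid}, $F$ is cyclotomic or divides $Q$. This proves necessity.

In (c), a product of binomials would annihilate $V_f$ on a smaller cone for large $\ell$. This contradicts Theorem \ref{th:rigid}, since $L(F)=\liet$ for the given factor $F$.
\end{proof}

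\section{Example: the Verlinde sum associated to Pascal's triangle}
We return to \eqref{eq:pascal}, with $\Lambda=\Xi=\Z^2$, the standard inner product, and $D=1-ux^{-1}-vy^{-1}$. Assume $|u|+|v|<1$ and $|u|\ne|v|$, so that $f=1/D$ is nonresonant. Put $P(i,j)=\binom{i+j}{i}u^iv^j$ for $i,j\ge0$, and $P(i,j)=0$ otherwise. Expanding $f$ in a geometric series gives
\[
V_f(\lambda,\ell)=\ell^2\sum_{\mu\in\Z^2}P(\lambda+\ell\mu).
\]
The admissible subspaces are the plane, the lattice points, and the lines on which one of $\beta_1$, $\beta_2$, $\beta_1+\beta_2$ is a given integer. Take $\gamma$ in the open triangle $\cc$ with vertices $(0,0),(1,0),(0,1)$. We describe the terms that are nonzero on the quadrant $\lambda_1,\lambda_2\ge0$.

If $\tau=\beta-\gamma$ has a negative coordinate, then $D_\tau$ is $-ux^{-1}$, $-vy^{-1}$, or their sum. In the first case $\beta_1\le0$, while $E_\tau f$ involves only positive powers of $x$. So $V_f^\beta$ vanishes on the quadrant. The other two cases are the same, using the degree in $y$ and the total degree.

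For $\beta\in\Z_{>0}^2$ we have $D_\tau=1$, and
\[
V_f^\beta(\lambda,\ell)=\ell^2P(\lambda-\ell\beta).
\]
For $\beta=(\gamma_1,k)$ with $k\in\Z_{>0}$ we have $D_\tau=1-ux^{-1}$. In one variable, the germ of $(1-ux^{-1})^{-1}$ on the interval $(0,1)$ is $\ell u^{\lambda_1}/(1-u^\ell)$, and the germs of its powers follow by differentiating in $u$. Putting $j=\lambda_2-\ell k$, we obtain
\[
V_f^\beta(\lambda,\ell)=\ell^2\,\frac{v^j}{j!}\,\frac{\partial^j}{\partial u^j}\Big(\frac{u^{\lambda_1+j}}{1-u^\ell}\Big)
\]
for $j\ge0$, and zero for $j<0$. On the quadrant this equals $\ell^2\sum_{n\ge0}P(\lambda_1+n\ell,j)$. The terms with $\beta=(k,\gamma_2)$ are symmetric to these.

By \eqref{eq:main}, the central term is given on the quadrant by the hypergeometric series
\[
\Ver_{(f;\gamma)}(\lambda,\ell)=\ell^2\sum_{m,n\ge0}\binom{\lambda_1+\lambda_2+(m+n)\ell}{\lambda_1+m\ell}\,u^{\lambda_1+m\ell}\,v^{\lambda_2+n\ell}.
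\]
It agrees with $V_f$ on $\ell\cc+N(D)$. By Corollary \ref{cor:range}(c), no exponential polynomial agrees with $V_f$ on any open subcone of this region.

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BeVl} F.~Beukers and M.~Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021), no.~12, 8807--8844.

\bibitem{BV} A.~Boysal and M.~Vergne, \emph{Multiple Bernoulli series, an Euler--MacLaurin formula, and wall crossings}, Ann. Inst. Fourier \textbf{62} (2012), 821--858.

\bibitem{Ca} J.~W.~S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. \textbf{14} (1976), 193--198; addendum, 479--480.

\bibitem{DPV} C.~De~Concini, C.~Procesi and M.~Vergne, \emph{Vector partition functions and generalized Dahmen and Micchelli spaces}, Transform. Groups \textbf{15} (2010), 751--773.

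\bibitem{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{LM} Y.~Loizides and E.~Meinrenken, \emph{The decomposition formula for Verlinde sums}, Ann. Inst. Fourier \textbf{72} (2022), 1207--1248; arXiv:1803.06684.

\bibitem{LS} Y.~Loizides and Y.~Song, \emph{Norm-square localization and the quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.

\bibitem{NP} L.~Nilsson and M.~Passare, \emph{Mellin transforms of multivariate rational functions}, J. Geom. Anal. \textbf{23} (2013), 24--46.

\bibitem{Pa} P.-E. Paradan, \emph{Localization of the Riemann--Roch character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem{SVdB} \v{S}.~\v{S}penko and M.~Van~den~Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~16.

\bibitem{Sz} A.~Szenes, \emph{Residue theorem for rational trigonometric sums and Verlinde's formula}, Duke Math. J. \textbf{118} (2003), 189--227.

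\bibitem{SV} A.~Szenes and M.~Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. \textbf{30} (2003), 295--342.

\end{thebibliography}
\end{document}
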